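\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
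\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Psef}{\overline{\Eff}}

\begin{document}
\baselineskip=14.5pt
\title{Mori dream spaces cannot be detected one divisor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Mori dream space, the effective, movable and nef cones are rational polyhedral, nef divisors are semiample, and every effective divisor is abundant and has a finitely generated section ring. We show that these properties together do not imply that the Cox ring is finitely generated. The counterexample is a $\QQ$-factorial rational fourfold of Picard number three. A blow-up of $\PP^3$ along two smooth curves gives a smooth example with all of these properties except for the polyhedrality of the movable cone. Both examples have infinitely many Mori chambers, which accumulate at an irrational ray.
\end{abstract}

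\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
Finite generation of the Cox ring governs the birational geometry of a projective variety. By a theorem of Hu and Keel \cite{HK}, it divides the effective cone into finitely many rational polyhedral chambers and provides a good minimal model for every effective divisor. Varieties with this property are called \emph{Mori dream spaces}. There are two standard ways to show that a variety is not one of them: one finds a cone of divisors that is not rational polyhedral, or one finds a single divisor that behaves badly (see, e.g., \cite{AHL,CT,GK,GNW,Ogu}). In this paper we prove that these two tests, even when combined, are not complete.

\subsection{Testing single divisors}
Let $Y$ be a normal $\QQ$-factorial projective variety with finitely generated class group.

\begin{definition}\label{def: good}
An effective divisor $D$ on $Y$ is called \emph{good} if
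\begin{enumerate}
\item its section ring $R(Y,D)=\bigoplus_{k\geq 0}H^0(Y,kD)$ is finitely generated, and
\item it is \emph{abundant}, that is, $h^0(Y,kD+A)=O(k^{\kappa(D)})$ for every divisor $A$.
\end{enumerate}
\end{definition}

\begin{question}\label{question}
Suppose that $\Eff(Y)$, $\Mov(Y)$ and $\Nef(Y)$ are rational polyhedral, that every nef divisor is semiample and that every effective divisor is good. Is $Y$ a Mori dream space?
\end{question}

All of these hypotheses are necessary. For surfaces they are also sufficient, since movable divisors on a surface are nef. Our first result shows that threefolds behave differently.

\begin{theorema}\label{thm: threefold}
There are smooth curves $C_1,C_2\subset\PP^3$ of degree $48$ such that the smooth threefold $X$ obtained by blowing up $C_1$ and then the strict transform of $C_2$ has the following properties:
\begin{enumerate}
\item\label{A: cones} $\Eff(X)$ is spanned by three prime divisors and $\Nef(X)$ is rational polyhedral.
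\item\label{A: good} Every effective divisor on $X$ is good and every nef divisor is semiample.
\item\label{A: cox} $X$ is \emph{not} a Mori dream space.
\end{enumerate}
\end{theorema}

Theorem \ref{thm: threefold} makes no claim about the movable cone. By adding one dimension we can control that cone as well, and this answers Question \ref{question} in the negative:

\begin{theorema}\label{thm: fourfold}
Regard $C_1,C_2$ as curves in $\PP^3\subset\PP(1,1,1,1,4)$, and let $Z$ be obtained from $\PP(1,1,1,1,4)$ by blowing up $C_1$ and then the strict transform of $C_2$. Then $Z$ is a $\QQ$-factorial fourfold with one singular point and $\Cl(Z)\cong\ZZ^3$, and:
\begin{enumerate}
\item $\Eff(Z)$, $\Mov(Z)$ and $\Nef(Z)$ are rational polyhedral.
\item Every effective divisor on $Z$ is good and every nef divisor is semiample.
\item $Z$ is \emph{not} a Mori dream space.
\end{enumerate}
\end{theorema}

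We do not know whether Question \ref{question} has a smooth counterexample, or one of dimension three.

\subsection{Lifting sections from a quartic}
The curves $C_1$ and $C_2$ lie on a quartic surface $S$ of Picard number three. The boundary of $\Psef(S)$ consists of infinitely many rational faces and two irrational rays at which they accumulate. These rays are Galois conjugate, so just one rational plane meets them. A single divisor on $X$ only probes $\Psef(S)$ along finitely many rational planes, and we choose the curves so that the exceptional plane never occurs. The Cox ring, on the other hand, sees a whole neighborhood of one irrational ray.

To pass between $S$ and $X$, we prove the following statement. The relevant divisors need not be nef, so it is not an immediate consequence of a vanishing theorem.

\begin{theorema}\label{thm: lifting}
Let $a,b_1,b_2\geq 0$ be integers, and let $k>0$ be sufficiently divisible. Every section of $\mathcal{O}_S(ka)$ that vanishes to order at least $kb_i$ along $C_i$ for $i=1,2$ is the restriction of a form on $\PP^3$ of multiplicity at least $kb_i$ along $C_i$ for $i=1,2$.
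\end{theorema}

\subsection{Earlier work}
On a K3 surface with infinite automorphism group, all section rings are finitely generated, but the effective cone is not rational polyhedral \cite{AHL}. Calabi--Yau threefolds with an irrational movable cone appear in \cite{Ogu}. The blow-ups of weighted projective planes in \cite{GK,GNW} have a nef divisor that is not semiample. Lesieutre \cite{Les} found an irrational class whose diminished base locus consists of infinitely many curves, on a threefold with infinitely many rigid divisors.

The closest construction to ours is due to Cutkosky \cite{Cut}, see also K\"uronya \cite{Kur}. We owe to them the idea of transferring the cone of a quartic surface to a blow-up of $\PP^3$. In their examples the irrationality is visible on an integral divisor, and this is what we have to prevent. K3 surfaces whose nef cone is periodic along an axis were studied by Nikulin \cite{Nik}. Deducing finite generation from that of a restricted algebra is a standard method in the minimal model program, see \cite{CL}.

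We know of no printed source that poses or answers Question \ref{question} in this form. Its counterpart in representation theory is Demonet's question \cite[Question 3.49]{Dem}, which asks whether a $g$-vector fan containing all lattice points must be finite; see \cite{Asai,MP} for recent progress. Our examples do not decide that question.

\subsection{Conventions}\label{conventions}
We work over $\CC$, and divisors are integral Weil divisors unless stated otherwise. We write $\Eff(Y)$ and $\Mov(Y)$ for the convex cones spanned by the classes of effective and of movable divisors, and $\Psef(Y)$ for the closure of the former. By \cite[Proposition 2.9]{HK}, $Y$ is a Mori dream space if and only if $\Cox(Y)$ is finitely generated. For $t\in\RR$ we put $t^+=\max(t,0)$.

We use the following standard facts about $\ZZ^n$-graded $\CC$-algebras (see \cite[Chapter 1]{ADHL}, \cite[Section 2]{CL} and \cite[Lemma 2.8]{HK}):
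\begin{enumerate}
\item[(F1)] The part of a finitely generated algebra lying over a rational polyhedral cone is finitely generated.
\item[(F2)] Finite generation can be checked over finitely many rational polyhedral cones that cover the support.
\item[(F3)] For a multisection ring on a normal projective variety, finite generation can be checked on a sublattice of finite index.
\item[(F4)] The multisection ring of finitely many base point free divisors is finitely generated.
\end{enumerate}

\section{A quartic surface with two irrational rays}
In this section we construct the surface $S$ and determine its effective cone. We then show that its multisection rings of rank two are finitely generated, outside of one exceptional plane.

\subsection{The Picard lattice}
Let $\Lambda$ be the lattice with basis $r_0,r_1,r_2$ and Gram matrix
\[
\begin{pmatrix}-2&4&0\\4&-2&4\\0&4&-2\end{pmatrix}.
\]
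All intersection numbers in $\Lambda$ are even. Since
\[
(xr_0+yr_1+zr_2)^2=14y^2-2(x-2y)^2-2(z-2y)^2,
\]
the signature is $(1,2)$. As $7$ is not a sum of two rational squares, $\Lambda$ has no nonzero isotropic vector.

Define $r_j\in\Lambda$ for all $j\in\ZZ$ by the recursion
\begin{equation}\label{eq: recursion}
r_j+r_{j+3}=2(r_{j+1}+r_{j+2}).
\end{equation}
One finds $r_3\cdot r_1=0$, $r_3\cdot r_2=4$ and $r_3^2=-2$. Hence $\gamma\colon r_j\mapsto r_{j+1}$ is an isometry of $\Lambda$. Its characteristic polynomial is $(t+1)(t^2-3t+1)$ and $r_0$ is a cyclic vector. Setting $\lambda=(3+\sqrt5)/2$, we thus have
\begin{equation}\label{eq: eigenvectors}
r_j=\lambda^j\theta_++\lambda^{-j}\theta_-+(-1)^j\omega
\end{equation}
for a basis $\theta_+,\theta_-,\omega$ of $\Lambda_\RR$ consisting of eigenvectors. The vectors $\theta_\pm$ are isotropic, span irrational rays, and are exchanged by the conjugation of $\QQ(\sqrt5)$. They span the rational plane
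\[
\Pi=\ker(\varepsilon),\qquad\text{where }\varepsilon\colon\Lambda_\RR\to\RR\text{ is given by }\varepsilon(r_j)=(-1)^j.
\]
We will also need the classes
\[
d_j=r_j+r_{j+1},\qquad v_j=2r_j+r_{j+1}+2r_{j+2},\qquad h=d_0.
\]
They satisfy $d_j^2=4$, $d_j\cdot d_{j+1}=6$ and
\begin{equation}\label{eq: v}
v_j\cdot r_j=v_j\cdot r_{j+2}=0,\qquad v_j\cdot r_{j+1}=14,\qquad v_j+v_{j+1}=7d_{j+1}.
\end{equation}

\begin{proposition}\label{prop: quartic}
There is a smooth quartic $S\subset\PP^3$ with $\Pic(S)=\Lambda$ and hyperplane class $h$ such that:
\begin{enumerate}
\item every $r_j$ is the class of a smooth rational curve, which we also denote by $r_j$;
\item every $d_j$ is ample, and the classes $v_j$ and $\theta_\pm$ are nef;
\item every nef divisor on $S$ is base point free.
\end{enumerate}
\end{proposition}

\begin{proof}
The classes $r_0,r_1,r_2$ have degrees $2,2,4$ with respect to $h$. Hence $h^\perp$ has the basis $r_0-r_1$, $r_2-h$, and
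\begin{equation}\label{eq: perp}
-\bigl(p(r_0-r_1)+q(r_2-h)\bigr)^2=6\left(q+\tfrac23p\right)^2+\tfrac{28}{3}p^2.
\end{equation}
For integers $p,q$, this never equals $2$, and it equals $12$ only for $(p,q)=(\pm1,0)$.

By \cite[Corollary 2.9]{Mor}, every even lattice of signature $(1,2)$ is the Picard lattice of a projective K3 surface. Choose such a surface $S$ for $\Lambda$. After changing the marking by a sign and an element of the Weyl group, $h$ is nef. It is ample because $h^\perp$ contains no class of square $-2$. On a K3 surface without nonzero isotropic classes, nef divisors are base point free and ample divisors of square $4$ are very ample \cite{SD}. This gives the embedding and (3).

By Riemann--Roch, $r_0,r_1,r_2$ are effective. All curves on $S$ have even degree, so $r_0$ and $r_1$ are smooth conics. If $r$ is any smooth conic on $S$, then $2r-h\in h^\perp$ has square $-12$, and \eqref{eq: perp} gives $r\in\{r_0,r_1\}$. Thus $r_2$ is not a sum of two conics, so it is irreducible as well.

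The class $\gamma h=r_1+r_2$ has degree $2$ on both of its components, so it is nef. Like $h$, it is orthogonal to no class of square $-2$, so it is ample. Since $\gamma$ permutes the Weyl chambers, it preserves the ample cone and hence the set of classes of smooth rational curves. This proves (1) and the ampleness of the $d_j$. By \eqref{eq: v}, the divisor $v_j$ is nonnegative on its components, hence nef. Finally, the rays of $\theta_\pm$ are the limits of the rays of $d_j$ for $j\to\pm\infty$.
\end{proof}

\subsection{The effective cone}
We fix $S$ as in Proposition \ref{prop: quartic} from now on.

\begin{proposition}\label{prop: boundary}
The boundary of $\Psef(S)$ is the union of the rays $\RR_{\geq0}\theta_\pm$ and the cones $\RR_{\geq0}r_j+\RR_{\geq0}r_{j+2}$ for $j\in\ZZ$. In particular, every rational class in $\Psef(S)$ has an effective multiple.
\end{proposition}

\begin{proof}
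The cone spanned by $r_j$ and $r_{j+2}$ is orthogonal to the nef class $v_j$, so it lies in the boundary. By \eqref{eq: eigenvectors}, so do the limiting rays of $\theta_\pm$.

Now slice $\Psef(S)$ with the plane $h\cdot x=1$. The result is a compact convex disc. The line $\varepsilon=0$ passes through the interior point $h/4$, so it meets the boundary circle only in the two points given by $\theta_\pm$. It thereby cuts this circle into two open arcs. The segments $[r_j,r_{j+2}]$ with $j$ even form a connected subset of the arc $\varepsilon>0$ whose closure contains both endpoints. Hence they fill this arc. The same argument applies to odd $j$ and the arc $\varepsilon<0$.

The last assertion follows because a rational class in $\Psef(S)$ is either big or a nonnegative combination of some $r_j$ and $r_{j+2}$.
\end{proof}

\begin{corollary}\label{cor: zariski}
The Zariski decomposition of a rational class $y\in\Psef(S)$ has negative part
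\[
N(y)=\sum_R\left(-\tfrac12\,y\cdot R\right)^+R,
\]
where $R$ runs over all irreducible curves on $S$. Its support consists of at most two disjoint smooth rational curves.
\end{corollary}

\begin{proof}
The negative part $N(y)$ is rational and not big. By Proposition \ref{prop: boundary}, it is $\QQ$-linearly equivalent to $\alpha r_j+\beta r_{j+2}$ with $\alpha,\beta\geq0$. Its multiples do not move, so the two divisors are equal. As $r_j\cdot r_{j+2}=0$, a component $R$ of $N(y)$ with coefficient $n$ satisfies $y\cdot R=-2n$. All other curves satisfy $y\cdot R\geq0$.
\end{proof}

\subsection{Rational planes}
The next proposition is where we use the irrationality of $\theta_\pm$.

\begin{proposition}\label{prop: planes}
Let $W\subset\Lambda_\RR$ be a rational subspace with $\dim W\leq2$ and $W\neq\Pi$.
\begin{enumerate}
\item\label{planes: cone} The cone $W\cap\Psef(S)$ is spanned by finitely many effective classes.
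\item\label{planes: ring} Let $\psi\colon\ZZ^2\to\operatorname{Div}(S)$ be a homomorphism whose values have classes in $W$, and let $\sigma\subset\RR^2$ be a rational polyhedral cone. Then $\bigoplus_{u\in\sigma\cap\ZZ^2}H^0(S,\psi(u))$ is finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
A rational subspace that contains one of $\theta_\pm$ contains its conjugate, and hence $\Pi$. So $W$ contains neither.

For \eqref{planes: cone}, it suffices by Proposition \ref{prop: boundary} to show that the extremal rays of $W\cap\Psef(S)$ are rational, and we may assume $\dim W=2$. Such a ray lies in the boundary of $\Psef(S)$, hence in the cone spanned by some $r_j$ and $r_{j+2}$. If $W$ contains both of these classes, the ray is spanned by one of them. Otherwise it lies on the intersection of two distinct rational planes.

By \eqref{planes: cone}, the ring in \eqref{planes: ring} is supported on the rational polyhedral cone $\sigma'=\sigma\cap\psi^{-1}\Psef(S)$. Only finitely many curves $R$ are negative on some class in $\psi(\sigma')$, since they must be components of effective divisors representing generators of this cone. Subdivide $\sigma'$ into finitely many rational simplicial cones on which none of the functions $\psi(u)\cdot R$ changes sign. By Corollary \ref{cor: zariski}, the Zariski decomposition is linear on each piece. After passing to a sublattice of finite index, the ring over such a piece is therefore the multisection ring of at most two nef divisors. These are base point free, and we conclude by (F2), (F3) and (F4).
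\end{proof}

\section{Proof of Theorem \ref{thm: lifting}}
We first choose the two curves. We then lift sections by blowing up curves on $S$ repeatedly, until the divisor in question becomes nef.

\subsection{The curves}
By Proposition \ref{prop: quartic}, the classes $5h+2v_{-1}$ and $5h+v_{-2}$ are very ample. Choose smooth irreducible curves
\[
C_1\in|5h+2v_{-1}|,\qquad C_2\in|5h+v_{-2}|
\]
that meet transversally. From \eqref{eq: v} we get $h\cdot v_{-1}=14$ and $h\cdot v_{-2}=42-14=28$, so both curves have degree $48$. Taking degrees gives the implication
\begin{equation}\label{eq: degree}
ah-b_1C_1-b_2C_2\in\Psef(S)\quad\Longrightarrow\quad a\geq12(b_1+b_2).
\end{equation}
For $I\subset\{1,2\}$ put $L_I=\sum_{i\in I}C_i-4h$.

\begin{lemma}\label{lem: curves}
\begin{enumerate}
\item\label{curves: L} If $I\neq\emptyset$, then $L_I$ is ample and $L_I\notin\Pi$.
\item\label{curves: theta} The classes $h,C_1,C_2$ form a basis of $\Lambda_\QQ$. Up to positive factors, $\theta_+$ and $\theta_-$ are equal to
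\[
(36+7\sqrt5)h-C_1-2C_2\qquad\text{and}\qquad-(36-7\sqrt5)h+C_1+2C_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The three classes in \eqref{curves: L} are $h+2v_{-1}$, $h+v_{-2}$ and $6h+2v_{-1}+v_{-2}$. They are ample, and $\varepsilon$ takes the values $-6$, $3$ and $-3$ on them.

By \eqref{eq: v}, we have $14d_{-1}=C_1+2C_2-15h$. So the span of $h,C_1,C_2$ contains $\Pi=\RR h+\RR d_{-1}$, and it is larger than $\Pi$ by \eqref{curves: L}. Finally, \eqref{eq: eigenvectors} shows that $\lambda h-d_{-1}$ and $d_{-1}-\lambda^{-1}h$ are positive multiples of $\theta_+$ and $\theta_-$. Substituting for $d_{-1}$ gives \eqref{curves: theta}.
\end{proof}

\subsection{Iterated blow-ups of curves on the quartic}\label{subsec: tower}
Let $\Gamma_1,\ldots,\Gamma_n$ be smooth irreducible curves on $S$, with repetitions allowed. Put $Y_0=\PP^3$ and $S_0=S$. Inductively, let $Y_l$ be the blow-up of $Y_{l-1}$ along $\Gamma_l\subset S_{l-1}$, let $F_l$ be the exceptional divisor, and let $S_l\cong S$ be the strict transform of $S_{l-1}$. We write $H$ for the hyperplane class and omit pullbacks from the notation. Then $Y_l$ is smooth and
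\[
S_l\sim4H-F_1-\cdots-F_l\sim-K_{Y_l},\qquad F_j|_{S_l}=\Gamma_j\quad(j\leq l).
\]

\begin{lemma}\label{lem: nef}
Let $c_1\geq\cdots\geq c_n\geq0$ and $a\geq4c_1$ be real numbers. Suppose that
\[
p(t)=(a-4t)h-\sum_{j=1}^n(c_j-t)^+\,\Gamma_j
\]
is nef on $S$ for $t\in\{c_2,\ldots,c_n,0\}$. Then $aH-\sum_jc_jF_j$ is nef on $Y_n$. If $a>4c_1$, it is also big.
\end{lemma}

\begin{proof}
Set $c_{n+1}=0$, and consider on $Y_l$ the class
\[
G_l=(a-4c_{l+1})H-\sum_{j\leq l}(c_j-c_{l+1})F_j.
\]
Then $G_0=(a-4c_1)H$ is nef, and for $l\geq1$ we have
\[
G_l=G_{l-1}+(c_l-c_{l+1})S_l,\qquad G_l|_{S_l}=p(c_{l+1}).
\]
If $G_{l-1}$ is nef, the first equation shows that $G_l$ is nonnegative on curves not contained in $S_l$. The second shows that it is nonnegative on curves in $S_l$. So $G_n$ is nef by induction. The last claim holds because $G_n-G_0$ is effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lifting}]
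Let $b=\max(b_1,b_2)$. If $b=0$, the claim follows from $H^1(\PP^3,\mathcal{O}(ka-4))=0$. So assume $b>0$, and define
\[
y(t)=(a-4t)h-(b_1-t)^+C_1-(b_2-t)^+C_2,\qquad0\leq t\leq b.
\]
We may assume that $y(0)$ is pseudoeffective, as otherwise there is nothing to lift. Then $a>4b$ by \eqref{eq: degree}, so $y(b)$ is ample. The function $y$ is piecewise linear and each of its slopes is an ample class $L_I$. Hence every $y(t)$ is pseudoeffective, and a curve that is negative on some $y(t)$ is negative on $y(0)$.

Let $R$ be one of the at most two curves with $y(0)\cdot R<0$. The function
\[
\varphi_R(t)=\left(-\tfrac12\,y(t)\cdot R\right)^+
\]
on $[0,b]$ is convex because $C_i\cdot R\geq0$. It is nonincreasing and piecewise linear with rational break points, and it vanishes near $b$. Its slopes are integers, since all intersection numbers on $S$ are even. Therefore
\[
\varphi_R(t)=\sum_{c\in M_R}(c-t)^+,
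\]
where $M_R$ is the multiset of break points, each repeated according to the jump of the slope.

Form the list consisting of the pairs $(C_i,b_i)$ with $b_i>0$ and of all pairs $(R,c)$ with $c\in M_R$. Enumerate it as $(\Gamma_1,c_1),\ldots,(\Gamma_n,c_n)$ with $b=c_1\geq\cdots\geq c_n$. The class considered in Lemma \ref{lem: nef} is then
\[
p(t)=y(t)-\sum_R\varphi_R(t)R.
\]
For rational $t\in[0,b]$, this is the positive part of $y(t)$ by Corollary \ref{cor: zariski}, so it is nef. Thus $G=aH-\sum_jc_jF_j$ is nef and big on $Y_n$. Let $k>0$ be such that all $kc_j$ are integers. Kawamata--Viehweg vanishing gives
\[
H^1(Y_n,kG-S_n)=H^1(Y_n,K_{Y_n}+kG)=0,
\]
so $H^0(Y_n,kG)\to H^0(S,kp(0))$ is surjective.

A section $\bar f$ as in the theorem is a section of $ky(0)$. It vanishes along $kN(y(0))$, so it is a section of $kp(0)$ and lifts to a section of $kG$. This lift is a form $f$ of degree $ka$ that restricts to $\bar f$ and whose pullback vanishes along $k\sum_jc_jF_j$. If $b_i>0$, then over the generic point of $C_i$ the map $Y_n\to\PP^3$ is the ordinary blow-up of $C_i$. Hence $f$ has multiplicity at least $kb_i$ along $C_i$.
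\end{proof}

\section{Proof of Theorem \ref{thm: threefold}}
The threefold $X$ is the case $(\Gamma_1,\Gamma_2)=(C_1,C_2)$ of the construction in Section \ref{subsec: tower}. We write $E_1,E_2$ for its exceptional divisors, which are prime, and $S\sim4H-E_1-E_2$ for the strict transform of the quartic. Classes on $X$ will always be written as
\[
D=aH-b_1E_1-b_2E_2.
\]
For arbitrary integers $a,b_1,b_2$ we have
\[
H^0(X,D)=\{f\in\CC[x_0,\ldots,x_3]_a\mid\ord_{C_i}f\geq b_i\text{ for }i=1,2\},
\]
where $\ord_{C_i}$ is the multiplicity along $C_i$. Let $s$ be the equation of the quartic, so that $\ord_{C_i}s=1$. By Lemma \ref{lem: curves}, restriction to $S$ is an isomorphism $\Pic(X)_\QQ\cong\Lambda_\QQ$.

\subsection{Section rings}
We prove slightly more than Theorem \ref{thm: threefold} requires, since the fourfold will need it.

\begin{proposition}\label{prop: rank two}
For every divisor $D$ on $X$, the ring
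\[
R_D=\bigoplus_{k\geq0,\;m\in\ZZ}H^0(X,kD-mS)
\]
is finitely generated.
\end{proposition}

\begin{proof}
We regard $s$ as an element of $R_D$ of degree $(k,m)=(0,-1)$ and put $B=R_D/sR_D$. If a form in $H^0(X,kD-mS)$ vanishes on the quartic, then it is $s$ times a form in $H^0(X,kD-(m+1)S)$. So restriction of forms gives inclusions
\begin{equation}\label{eq: restricted}
B_{k,m}\subset H^0\bigl(S,\;(ka-4m)h-(kb_1-m)^+C_1-(kb_2-m)^+C_2\bigr).
\end{equation}
The half-plane $k\geq0$ is covered by the four rational polyhedral cones
\[
\sigma_I=\{(k,m)\mid k\geq0,\ \ m\leq kb_i\text{ for }i\in I,\ \ m\geq kb_i\text{ for }i\notin I\}
\]
with $I\subset\{1,2\}$. On $\sigma_I$, the divisor in \eqref{eq: restricted} is the linear expression
\[
\psi_I(k,m)=k\Bigl(ah-\sum_{i\in I}b_iC_i\Bigr)+mL_I,
\]
where we represent $h$ by a fixed hyperplane section. Its values span a rational subspace of dimension at most two. This subspace is not $\Pi$: it equals $\RR h$ if $I=\emptyset$, and otherwise it contains $L_I\notin\Pi$. By Proposition \ref{prop: planes}, the ring
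\[
\widetilde B_I=\bigoplus_{(k,m)\in\sigma_I\cap\ZZ^2}H^0(S,\psi_I(k,m))
\]
is finitely generated.

Let $B_I\subset\widetilde B_I$ be the part of $B$ over $\sigma_I$. By Theorem \ref{thm: lifting}, every homogeneous element of $\widetilde B_I$ has a power in $B_I$. So $\widetilde B_I$ is integral over $B_I$, and $B_I$ is finitely generated by the Artin--Tate lemma. By (F2), so is $B$. Finally, induction on the degree of forms shows that $R_D$ is generated by $s$ and lifts of homogeneous generators of $B$.
\end{proof}

\subsection{The cones of divisors}
Consider the closed convex cone
\[
\cM=\{D\in\Pic(X)_\RR\mid b_1,b_2\geq0\text{ and }D|_S\in\Psef(S)\}.
\]

\begin{lemma}\label{lem: eff}
The cone $\Eff(X)$ is spanned by $S,E_1,E_2$. All other prime divisors have their class in $\cM$, and $\cM\setminus\{0\}$ lies in the interior of $\Eff(X)$.
\end{lemma}

\begin{proof}
Any other prime divisor is the strict transform of a surface different from the quartic. So it has $b_i\geq0$ and effective restriction to $S$. A nonzero class $D\in\cM$ satisfies $a>4\max(b_1,b_2)$ by \eqref{eq: degree}. Hence all three coefficients in
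\[
D=\tfrac a4S+\left(\tfrac a4-b_1\right)E_1+\left(\tfrac a4-b_2\right)E_2
\]
are positive.
\end{proof}

\begin{lemma}\label{lem: bounded}
If $D$ is an effective divisor on $X$ that is not big, then $h^0(X,kD+A)$ is bounded for $k\geq0$, for every divisor $A$.
\end{lemma}

\begin{proof}
Choose a nonzero linear form $\phi$ that is nonnegative on $\Eff(X)$ and vanishes on $D$. Write a member of $|kD+A|$ as $M+N$, where $N$ is supported on $S\cup E_1\cup E_2$ and $M$ contains none of these divisors. Then $M\in\cM$ and $\phi(M)\leq\phi(A)$. Since $\phi$ is positive on $\cM\setminus\{0\}$, the class of $M$ lies in a finite set that does not depend on $k$. For given $k$, this class determines $N$, because $S,E_1,E_2$ are linearly independent. So $|kD+A|$ is covered by translates of finitely many fixed linear systems.
\end{proof}

\begin{lemma}\label{lem: nef cone}
We have $\Nef(X)=\{D\mid b_1\geq b_2\geq0\text{ and }D|_S\text{ is nef}\}$, and this cone is rational polyhedral.
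\end{lemma}

\begin{proof}
The class $D$ has degree $b_2$ on a fiber of $E_2$. It has degree $b_1-b_2$ on the strict transform of the fiber of the first blow-up over a point of $C_1\cap C_2$. This proves one inclusion. Conversely, if $b_1\geq b_2\geq0$ and $D|_S$ is nef, then $a\geq4b_1$ by \eqref{eq: degree}. Lemma \ref{lem: nef} applies, since $p(0)=D|_S$ and $p(b_2)=D|_S+b_2L_{\{1,2\}}$ are nef.

Identify $\Pic(X)_\RR$ with $\Lambda_\RR$, and let $K$ be the slice of $\Nef(X)$ by the plane $h\cdot x=1$. By Proposition \ref{prop: boundary}, the compact set $K$ is cut out of this plane by $b_1\geq b_2\geq0$ and the inequalities $x\cdot r_j\geq0$ for $j\in\ZZ$. By Lemma \ref{lem: curves}\eqref{curves: theta}, it does not meet the rays of $\theta_\pm$. As these classes are nef and isotropic, the Hodge index theorem gives $x\cdot\theta_\pm>0$ on $K$, and hence on a compact neighborhood $U$ of $K$. By \eqref{eq: eigenvectors}, all but finitely many of the inequalities $x\cdot r_j\geq0$ hold throughout $U$. Omitting them leaves a rational polyhedron whose intersection with $U$ is $K$. By convexity, this polyhedron equals $K$.
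\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: threefold}]
Claim \eqref{A: cones} is contained in Lemmas \ref{lem: eff} and \ref{lem: nef cone}.

For \eqref{A: good}, note that $R(X,D)$ is the part of $R_D$ with $m=0$. It is finitely generated by Proposition \ref{prop: rank two} and (F1). Big divisors are always abundant, and the other effective divisors are abundant by Lemma \ref{lem: bounded}. A nonzero nef class lies in $\cM$, so it is big. On a normal projective variety, a nef and big divisor with finitely generated section ring is semiample \cite[Theorem 2.3.15]{Laz}.

For \eqref{A: cox}, suppose that $\Cox(X)$ is finitely generated. By (F1), so is the part of $\Cox(X)/(s)$ over the cone $b_1,b_2\geq0$, where $s$ has degree $S$. The degrees in which this algebra is nonzero then span a polyhedral cone. These degrees lie in $\cM$, and by Theorem \ref{thm: lifting} they include a multiple of every rational point in the interior of $\cM$. Hence $\cM$ is polyhedral.

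However, $\theta_+$ satisfies $b_1,b_2>0$ by Lemma \ref{lem: curves}\eqref{curves: theta}. By \eqref{eq: eigenvectors}, the same holds for $r_j$ when $j\gg0$. These classes span distinct extremal rays of $\Psef(S)$, and therefore of $\cM$. This is a contradiction.
\end{proof}

\begin{remark}
The infinitely many models of $X$ can be seen directly. For $j\gg0$, the nef class $v_{j-2}+v_j$ satisfies $b_1,b_2>0$, and $r_j$ is the only curve on $S$ orthogonal to it. By Theorem \ref{thm: lifting}, a multiple of the corresponding divisor on $X$ defines a rational map whose restriction to $S$ contracts $r_j$ and no other curve. These divisors therefore lie in different Mori chambers, and their rays converge to that of $\theta_+$.
\end{remark}

\section{Proof of Theorem \ref{thm: fourfold}}
In this section we enlarge $X$ so that the class of the quartic becomes movable. This pushes the irrational ray into the interior of the movable cone.

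Let $w$ be the coordinate of weight $4$ on $\PP(1,1,1,1,4)$, so that $\PP^3=\{w=0\}$. The only singular point of $\PP(1,1,1,1,4)$ is a quotient singularity, and it does not lie on $\PP^3$. Hence $Z$ is $\QQ$-factorial with one singular point, and $\Cl(Z)$ is freely generated by the class $H$ of $\mathcal{O}(1)$ and the exceptional divisors $E_1,E_2$. We use these bases to identify $\Cl(Z)$ with $\Pic(X)$.

The strict transform of $\PP^3$ is a copy of $X$ of class $T=4H-E_1-E_2$. This class is movable, as it also contains the strict transform of $\{s=0\}$. The ideal of $C_i$ is generated by $w$ and the ideal of $C_i$ in $\PP^3$. For forms $f_m$ in $x_0,\ldots,x_3$, we thus have
\begin{equation}\label{eq: order}
\ord_{C_i}\Bigl(\sum_mw^mf_m\Bigr)=\min_m\,(m+\ord_{C_i}f_m),
\end{equation}
and consequently
\begin{equation}\label{eq: sections}
H^0(Z,D)=\bigoplus_{m\geq0}w^m\,H^0(X,D-mS).
\end{equation}

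Let $e_i$ be the smallest real number such that $e_ih-C_i$ is pseudoeffective. The plane spanned by $h$ and $C_i$ contains $L_{\{i\}}\notin\Pi$, so $e_i$ is rational by Proposition \ref{prop: planes}. Moreover, $e_i\geq12$ by \eqref{eq: degree}.

\begin{proposition}\label{prop: movable}
The cone $\Mov(Z)$ is spanned by $H$, $T$, $e_1H-E_1$ and $e_2H-E_2$.
\end{proposition}

\begin{proof}
The classes $H$ and $T$ are movable. By Proposition \ref{prop: boundary}, a multiple of $e_1h-C_1$ is represented by a sum of curves $r_j$. Theorem \ref{thm: lifting} therefore gives, for some $k>0$, a form $f$ in $x_0,\ldots,x_3$ of degree $ke_1$ with $\ord_{C_1}f\geq k$ and $\ord_{C_2}f=0$. The linear system $|k(e_1H-E_1)|$ on $Z$ also contains all products of $w^k$ with forms of degree $k(e_1-4)$. The only common components of these members are $X$ and $E_2$, and the member defined by $f$ contains neither. So $e_1H-E_1\in\Mov(Z)$. The same argument applies to $e_2H-E_2$.

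Conversely, it suffices to show that the class $D$ of any prime divisor other than $E_1,E_2$ lies in the cone spanned by these four classes. Such a divisor is defined by a weighted form $\sum_mw^mf_m$ of degree $a$ whose order along $C_i$ is exactly $b_i\geq0$. We treat the case $b_1\geq b_2$; the other is symmetric.

By \eqref{eq: order}, there is an $m$ with $m+\ord_{C_2}f_m=b_2$. Write $f_m=s^ng$ with $g$ not divisible by $s$, and put $u=m+n\leq b_2$. Then $g$ has degree $a-4u$ and $\ord_{C_i}g\geq b_i-u$. So
\[
(a-4u)h-(b_1-u)C_1-(b_2-u)C_2
\]
is effective. Adding $(b_2-u)L_{\{1,2\}}$ shows that $(a-4b_2)h-(b_1-b_2)C_1$ is pseudoeffective. This means that $\delta=a-4b_2-e_1(b_1-b_2)$ is nonnegative, and
\[
D=\delta H+b_2T+(b_1-b_2)(e_1H-E_1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: nef fourfold}
We have $\Nef(Z)=\Nef(X)$.
\end{lemma}

\begin{proof}
Our identification of class groups is given by restriction to $X\subset Z$, so $\Nef(Z)\subset\Nef(X)$. Conversely, let $D$ be nef on $X$. Let $T_1$ be the strict transform of $\PP^3$ in the blow-up of $\PP(1,1,1,1,4)$ along $C_1$. Then
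\[
D=G+b_2T,\qquad\text{where }G=(a-4b_1)H+(b_1-b_2)T_1,
\]
and all coefficients are nonnegative by Lemma \ref{lem: nef cone} and \eqref{eq: degree}. The restriction of $G$ to $T_1$ is the nef class $G_1$ from the proof of Lemma \ref{lem: nef}. On curves not contained in $T_1$, the class $G$ is nonnegative by its definition. So $G$ is nef. It follows that $D$ is nonnegative on curves not contained in $X$, and hence nef on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fourfold}]
Equation \eqref{eq: sections} gives $\Eff(Z)=\Eff(X)$. Together with Theorem \ref{thm: threefold}, Proposition \ref{prop: movable} and Lemma \ref{lem: nef fourfold}, this proves (1).

Again by \eqref{eq: sections}, the ring $R(Z,D)$ is the part of $R_D$ with $m\geq0$. It is finitely generated by Proposition \ref{prop: rank two} and (F1). Nonzero nef classes lie in the interior of the effective cone, so nef divisors are semiample as in the case of $X$.

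It remains to check abundance for an effective divisor $D$ that is not big. For any divisor $A$, we have
\[
h^0(Z,kD+A)=\sum_{m\geq0}h^0(X,kD+A-mS).
\]
Each summand is at most $h^0(X,kD+A)$, which is bounded by Lemma \ref{lem: bounded}. A summand vanishes as soon as $4m$ exceeds the coefficient of $H$ in $kD+A$. If $a=0$, the sum is therefore bounded. If $a>0$, it is $O(k)$. In that case $\kappa(D)\geq1$, because $D-\tfrac a4T\in\Eff(Z)$ and $T$ moves in a pencil. This proves (2).

Finally, \eqref{eq: sections} shows that $\Cox(Z)=\Cox(X)[w]$. This ring surjects onto $\Cox(X)$, so it is not finitely generated by Theorem \ref{thm: threefold}.
\end{proof}

\end{document}
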